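\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,booktabs,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Cantor dusts and the unit circle]{The Dimension of the Intersection of a Four-Corner Cantor Dust with the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_\lambda$ be the four-corner Cantor dust with contraction ratio $\lambda\in(0,1/2)$, and let $E_\lambda=C_\lambda\cap S^1$. We prove that for almost every $\lambda$, either $E_\lambda=\{(0,1),(1,0)\}$ or
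\[
\dimH E_\lambda=\dimH C_\lambda-1.
\]
The formula holds for almost every $\lambda>0.305855$ and for every $\lambda\geq0.355$. It also holds on a set of positive measure in each right neighborhood of $2-\sqrt3$, which is therefore the exact onset of positive dimension. These results replace the cardinality statements and dimension bounds of Li, Shen and Wu by an exact value.
\end{abstract}

\maketitle

\section{Introduction and main results}

A planar set of Hausdorff dimension $s>1$ is expected to meet a curve, if it meets it at all, in a set of dimension $s-1$. Marstrand's slicing theorem \cite{Marstrand} supports this expectation for typical lines, but gives no information about a curve fixed in advance. We test it on the unit circle $S^1$ and a one-parameter family of self-similar sets.

For $0<\lambda<1/2$, put
\[
K_\lambda:=\Bigl\{(1-\lambda)\sum_{j\geq1}e_j\lambda^{j-1}:e_j\in\{0,1\}\Bigr\},
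\]
and let $C_\lambda:=K_\lambda\times K_\lambda$ and $E_\lambda:=C_\lambda\cap S^1$. The expected dimension of $E_\lambda$ is
\[
D(\lambda):=\dimH C_\lambda-1=\frac{\log4}{\log(1/\lambda)}-1,
\]
which is positive for $\lambda>1/4$. We call $E_\lambda$ \emph{trivial} if it consists only of $(0,1)$ and $(1,0)$.

The study of $E_\lambda$ began with a question of Yu \cite{Yu}. Jiang, Kong, Li and Wang \cite{JKLW} showed that $E_\lambda$ is trivial for $\lambda\leq2-\sqrt3$ and nontrivial along a sequence decreasing to $2-\sqrt3$. They conjectured the value $D(1/3)$ for the middle-third case. Jiang and Xie \cite{JiangXie} found parameters at which $E_\lambda$ has exactly six points, and open intervals accumulating at $2-\sqrt3$ from the right on which it is trivial. They also proved that $E_\lambda$ is infinite for $\lambda>\lambda_\infty$, where $\lambda_\infty\approx0.305854$ is the real root of $2x^3-3x^2+4x-1$. An independent proof is given in \cite[Theorem~1.1(i)]{LSW}.

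Li, Shen and Wu \cite[Theorem~1.1]{LSW} proved that $E_\lambda$ has the cardinality of the continuum for $\lambda>\lambda_*:=(\sqrt3-1)/2\approx0.366$, and positive dimension for $\lambda>\sqrt2-1$. They obtained a lower bound tending to $1$ for $\lambda$ within $3\times10^{-9}$ of $1/2$, and asked for the exact behavior of $1-\dimH E_\lambda$ there.

Two later papers are close to ours. Jiang, Li and Xi \cite{JLX} proved that $\dimH E_\lambda>0$ for $\lambda=1/3$, and for all $\lambda$ above a threshold smaller than $\lambda_*$. For the curves $x^\alpha+y^\alpha=1$ with \emph{irrational} $\alpha>1$, they obtained the dimension $D(\lambda)$ for almost every $\lambda>\sqrt3/4$. That theorem does not cover the circle. Jiang and Xi \cite[Theorem~1.5]{JiangXi} treated \emph{lines}. They showed that if $\lambda\geq\lambda_*$ and the slope avoids a set of dimension zero, then every slice of $C_\lambda$ with at least two points has dimension $D(\lambda)$.

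Our main result gives the exact dimension for the circle.

\begin{thm}\label{thm:main}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0.355\leq\lambda<1/2$, then $\dimH E_\lambda=D(\lambda)$.
\item For Lebesgue almost every $\lambda\in(0,1/2)$, either $E_\lambda$ is trivial or $\dimH E_\lambda=D(\lambda)>0$.
\item If $E_{\lambda_0}$ is nontrivial, then every neighborhood of $\lambda_0$ contains a set of positive Lebesgue measure on which $\dimH E_\lambda=D(\lambda)>0$.
\end{enumerate}
\end{thm}

Combining the theorem with the earlier results quoted above, and expanding $D$ at $1/2$, we obtain the following.

\begin{cor}\label{cor:main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For almost every $\lambda\in(\lambda_\infty,1/2)$, one has $\dimH E_\lambda=D(\lambda)$.
\item As $\lambda\uparrow1/2$, the ratio $(1-\dimH E_\lambda)/(1-2\lambda)$ tends to $2/\log2$.
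\item One has $\inf\{\lambda:\dimH E_\lambda>0\}=2-\sqrt3$. In every right neighborhood of $2-\sqrt3$, the dimension alternates infinitely often between zero and positive values.
\end{enumerate}
\end{cor}

This settles problems (3) and (4) of \cite[Section~7]{LSW}, and settles problem (2) there for almost every parameter. Corollary~\ref{cor:main}(iii) answers the question in \cite[Section~1.1]{JLX} of whether the circle has several phase transitions. The six-point examples show that Theorem~\ref{thm:main}(ii) has exceptions. We expect none above $\lambda_\infty$, but we prove this only for $\lambda\geq0.355$.

The two halves of the theorem need different arguments. For (i), we find an interval of slopes in which every line branches, and which remains nonempty below $\lambda_*$. A reweighting argument due to Jiang and Xi gives the optimal rate of branching for most of these slopes. Curvature guarantees that the circle attains such a slope at a point of $C_\lambda$.

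For (ii) and (iii), we fix the digits of a point and solve the equation of the circle for $\lambda$. This defines a nonlinear map from the coding space to the parameter line, whose fibers are pieces of the sets $E_\lambda$. We show that it sends the uniform measure on small cylinders to measures with uniformly controlled $L^p$ densities. No thickness or covering hypothesis enters this part.

Section~\ref{sec:prelim} contains the notation, the two projection theorems that we use, and the upper bound. Theorem~\ref{thm:main}(i) is proved in Section~\ref{sec:every}, and parts (ii) and (iii) in Section~\ref{sec:ae}. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\cA:=\{0,1\}^2$ and $\Omega:=\cA^{\N}$, and let $\PP$ be the uniform Bernoulli measure on $\Omega$. The coding map
\[
\Pi_\lambda\omega:=(1-\lambda)\sum_{j\geq1}\lambda^{j-1}\omega_j
\]
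is a bijection from $\Omega$ onto $C_\lambda$. We write $\omega|_k$ for the prefix of length $k$. For a finite word $w$, let $[w]$ be its cylinder, and let $\bar w$ be $w$ followed by the constant sequence $(0,0)$. Put
\[
a_w:=\Pi_\lambda\bar w,\qquad Q_w:=a_w+\lambda^{|w|}[0,1]^2.
\]
Distinct squares $Q_w$ of level $k$ are at distance at least $(1-2\lambda)\lambda^{k-1}$. A \emph{corner} is a point of $C_\lambda$ whose code is eventually $(0,0)$ or eventually $(1,1)$. There are countably many corners.

On $(0,1/2]$ the functions $(1-\lambda)\lambda^j$, $j\geq1$, are nondecreasing and have sum $\lambda$. Hence a point $\xi=(1-\lambda)\sum e_j\lambda^{j-1}$ with fixed digits satisfies
\begin{equation}\label{eq:mono}
0\leq\frac{d\xi}{d\lambda}\leq1\ \text{ if }e_1=0,
\qquad
-1\leq\frac{d\xi}{d\lambda}\leq0\ \text{ if }e_1=1.
\end{equation}

For a \emph{slope} $\theta>0$, put $\pi_\theta(\xi,\zeta):=\theta\xi+\zeta$, and let $\nu_{\lambda,\theta}$ be the law of $\pi_\theta\Pi_\lambda\omega$ under $\PP$. For $t\in\R$ and a word $w$, set
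\[
t_w:=\lambda^{-|w|}(t-\pi_\theta a_w).
\]
Then $t_{ww'}=(t_w)_{w'}$, and $t\in\pi_\theta Q_w$ if and only if $t_w\in[0,1+\theta]$.

We call $(\lambda,\theta)$ \emph{separated} if there is $c>0$ such that, for infinitely many $q$,
\begin{equation}\label{eq:sep}
|\pi_\theta(a_w-a_{w'})|\geq c^q\qquad\text{for all distinct }w,w'\in\cA^q.
\end{equation}
This is the exponential separation condition of Hochman \cite{Hochman}. It passes to subsystems formed from words of a fixed length, so Shmerkin's theorem takes the following form.

\begin{thm}[Shmerkin {\cite[Theorem~6.2 and Lemma~1.7]{Sh19}}]\label{thm:Sh}
Let $(\lambda,\theta)$ be separated, and let $(p_w)_{w\in\cA^M}$ be a probability vector with $\max_w p_w\leq\lambda^M$. Let $\nu$ be the self-similar measure of the maps $x\mapsto\lambda^Mx+\pi_\theta a_w$ with these weights. Then for each $\alpha<1$ there is a constant $C$ such that $\nu(J)\leq C|J|^\alpha$ for all intervals $J$ with $|J|\le1$.
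\end{thm}

\begin{lem}\label{lem:slopes}
For each $\lambda\in(1/4,1/2)$ there is a set $\mathcal E_\lambda$ of Hausdorff dimension zero such that, for $\theta\in(0,\infty)\setminus\mathcal E_\lambda$, the pair $(\lambda,\theta)$ is separated and $\nu_{\lambda,\theta}$ is absolutely continuous.
\end{lem}

\begin{proof}
Absolute continuity outside a set of dimension zero is a case of the theorem of Shmerkin and Solomyak \cite[Theorem~B(i)]{SS}. For $w,w'\in\cA^q$, each nonzero coordinate of $a_w-a_{w'}$ has modulus at least $(1-2\lambda)\lambda^q$. If $c<\lambda$ and $q$ is large, the slopes violating \eqref{eq:sep} therefore lie in $16^q$ intervals of length $O((c/\lambda)^q)$. The slopes that are not separated thus have dimension at most $\log16/\log(\lambda/c)$. Let $c\to0$.
\end{proof}

The upper bound is not new; compare \cite{JLX}. We include its short proof.

\begin{prop}\label{prop:upper}
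If $1/4<\lambda<1/2$, then $\dimH E_\lambda\leq D(\lambda)$.
\end{prop}

\begin{proof}
Off the axes, $(x,y)\mapsto x/y$ is locally bi-Lipschitz on $S^1$. So the points of $E_\lambda$ with $x/y\in\mathcal E_\lambda$ form a set of dimension zero. Let $z=(x,y)$ be any other point of $E_\lambda$ off the axes. Put $\theta=x/y$ and fix $\eta>0$.

Apply Theorem~\ref{thm:Sh} to $\nu_{\lambda,\theta}$. For large $M$, every interval of length $\lambda^M$ meets $\pi_\theta Q_w$ for at most $\lambda^{-(D(\lambda)+\eta)M}$ words $w\in\cA^M$. If $Q_u$ lies in a small enough neighborhood of $z$, then $\pi_\theta(S^1\cap Q_u)$ has diameter at most $\lambda^{|u|+M}$. Hence $S^1$ meets at most $\lambda^{-(D(\lambda)+\eta)M}$ of the squares $Q_{uw}$. By iteration, $E_\lambda$ has dimension at most $D(\lambda)+\eta$ near $z$. Countably many such neighborhoods suffice, and $\eta$ is arbitrary.
\end{proof}

For the lower bounds we use the coordinates near $(0,1)$ from \cite[Section~3]{LSW}. For an integer $n\geq0$, the affine map
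\begin{equation}\label{eq:chart}
(\xi,\zeta)\longmapsto(x,y):=\bigl(\lambda^n\xi,\ 1-\lambda^{2n+1}(1-\zeta)\bigr)
\end{equation}
sends $C_\lambda$ into itself. In these coordinates $\lambda^{-2n}(x^2+y^2-1)$ equals
\[
\Phi_n(\lambda;\xi,\zeta):=\xi^2-2\lambda(1-\zeta)+\lambda^{2n+2}(1-\zeta)^2.
\]
It therefore suffices to find zeros of $\Phi_n$ in $C_\lambda$. The gradient in $(\xi,\zeta)$ is
\begin{equation}\label{eq:grad}
\nabla\Phi_n=2\lambda y\,(\theta,1),\qquad\text{where}\quad
\theta=\frac{\xi}{\lambda y}=\lambda^{-n-1}\frac xy.
\end{equation}
We call this $\theta$ the slope of $\Phi_n$ at $(\xi,\zeta)$.

\section{The dimension formula for every large ratio}\label{sec:every}

In this section we prove Theorem~\ref{thm:main}(i). We first show that lines with suitable slopes branch, then determine the rate of branching, and finally transfer it to the circle.

\subsection{An interval of branching slopes}

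Put
\[
c_\lambda:=1-\lambda-\lambda^2,\qquad
\Theta_\lambda:=\Bigl(\frac{1-\lambda}{\lambda},\frac1{c_\lambda}\Bigr).
\]
This interval is nonempty exactly when $\lambda^3-3\lambda+1<0$, that is, when $\lambda>2\cos(4\pi/9)\approx0.3473$. By contrast, the covering criterion of \cite[Section~4]{LSW} requires $\lambda>\lambda_*$. Fix $\theta\in\Theta_\lambda$ and write $L:=1+\theta$.

\begin{lem}\label{lem:branch}
For every $t\in(0,L)$ there are distinct words $w,w'$ of the same length with $t_w,t_{w'}\in(0,L)$.
\end{lem}

\begin{proof}
The letters $a=(0,0),(0,1),(1,0),(1,1)$ satisfy $t_a\in(0,L)$ precisely for $t$ in
\[
(0,\lambda L),\quad(1-\lambda,1+\lambda\theta),\quad
(\theta(1-\lambda),\theta+\lambda),\quad((1-\lambda)L,L),
\]
respectively. We have $\lambda L>1$ and $(1-2\lambda)\theta<c_\lambda\theta<1$. So consecutive intervals overlap, and together they cover $(0,L)$.

If the lemma fails at $t$, there is an infinite orbit $t,t_{a_1},t_{a_1a_2},\dots$ each of whose points lies in only one of the four intervals. Such points belong to
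\[
S_1:=(0,1-\lambda],\qquad S_2:=[\lambda L,\theta(1-\lambda)],
\]
or to their reflections $L-S_1$ and $L-S_2$. The set $S_2$ may be empty.

Suppose that an orbit point $s$ lies in $S_2$. Its successor is $s'=1+(s-1)/\lambda$. Since $s>1$ and $c_\lambda\theta<1$,
\[
s<s'\leq\frac{(\theta-1)(1-\lambda)}{\lambda}<1+\lambda\theta.
\]
Thus $s'$ lies in the second interval, and hence in $S_2$. The orbit then stays in $S_2$ while its distance from $1$ grows geometrically, which is absurd. By symmetry the orbit also avoids $L-S_2$.

A point $s\in S_1$ has successor $s/\lambda\leq(1-\lambda)/\lambda<\theta$, which is not in $L-S_1$. So an orbit that enters $S_1$ stays there while growing geometrically. This is impossible as well, and the same holds for $L-S_1$.
\end{proof}

Choose $0<\delta<\lambda(1-\lambda)/2$ and set
\[
G:=[\delta,L-\delta],\qquad G':=(2\delta,L-2\delta),
\]
\[
n_M(t):=\#\{w\in\cA^M:t_w\in G'\}.
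\]
We take $\delta$ so small that consecutive sets $\{t:t_a\in G'\}$, $a\in\cA$, still overlap.

\begin{lem}\label{lem:return}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\rho>0$ there is $j$ such that $n_j\geq1$ on $[\rho,L-\rho]$. Moreover, $n_1\geq1$ on $G$.
\item There is $M_0$ such that $n_M\geq2^{\lfloor M/M_0\rfloor}$ on $G$ for all $M\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The four overlapping sets cover $(2\lambda\delta,L-2\lambda\delta)\supset G$, so $n_1\geq1$ on $G$. A point of $[\rho,\delta)$ enters $G$ after a bounded number of letters $(0,0)$, and the other end is symmetric. This gives (i).

By Lemma~\ref{lem:branch} and (i), each $t\in G$ has $n_M(t)\geq2$ for some $M$. The inequality persists near $t$ and for all larger $M$. Compactness gives $M_0$ with $n_{M_0}\geq2$ on $G$. Since $G'\subset G$, part (ii) follows by iteration.
\end{proof}

\subsection{The rate of branching}

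The next proof uses the idea of Jiang and Xi \cite[Proposition~4.1]{JiangXi}: give extra weight to the words on lines with few choices, and apply Theorem~\ref{thm:Sh} to the new weights. Auxiliary weights were used in a related way by Jordan and Rapaport \cite{JR}.

\begin{prop}\label{prop:rate}
If $\theta\in\Theta_\lambda\setminus\mathcal E_\lambda$, then
\[
\limsup_{M\to\infty}\frac{\log\min_{t\in G}n_M(t)}{M\log(1/\lambda)}\geq D(\lambda).
\]
\end{prop}

\begin{proof}
Fix $0<\varepsilon<D(\lambda)$ and put $d:=D(\lambda)-\varepsilon$. Recall that $\lambda^{-D(\lambda)}=4\lambda$.

\emph{Step 1: most lines have many choices.} We claim that
\begin{equation}\label{eq:most}
|\{t\in[0,L]:n_M(t)<\lambda^{-dM}\}|\longrightarrow0\qquad(M\to\infty).
\end{equation}
The density $f$ of $\nu_{\lambda,\theta}$ satisfies
\[
f(t)=(4\lambda)^{-M}\sum_{w\in\cA^M}f(t_w)
\]
almost everywhere. Every $t\in(0,L)$ lies in an interval $\pi_\theta Q_w$ of each level, and $f>0$ on at least a fixed proportion of that interval. By the Lebesgue density theorem, $f>0$ almost everywhere on $[0,L]$, as in \cite{MS}.

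For $\rho>0$ put
\[
f_\rho:=\min\{f,1/\rho\}\,\mathbf 1_{[\rho,L-\rho]},\qquad
e:=\Bigl(\rho+\int(f-f_\rho)\Bigr)^{1/2}.
\]
The function $(4\lambda)^{-M}\sum_w(f-f_\rho)(t_w)$ has integral at most $e^2$. Hence $\sum_wf_\rho(t_w)\geq e(4\lambda)^M$ for all $t\in[0,L]$ outside a set of measure at most
\[
e+|\{t\in[0,L]:f(t)\leq2e\}|.
\]
For such $t$, at least $e\rho(4\lambda)^M$ words have $t_w\in[\rho,L-\rho]$. Lemma~\ref{lem:return}(i) gives $n_{M+j}(t)\geq e\rho(4\lambda)^M$, with $j$ depending only on $\rho$. Letting $M\to\infty$ and then $\rho\to0$ proves \eqref{eq:most}.

\emph{Step 2: reweighting.} Cut $G$ into cells $I$ of equal length between $\delta\lambda^M/4$ and $\delta\lambda^M/2$. In each cell choose a point $s$ maximizing $n_M$, and let
\[
W_I:=\{w\in\cA^M:s_w\in G'\}.
\]
Then $t_w\in G$ whenever $t\in I$ and $w\in W_I$. With $N_0:=4L/\delta+2$, there are at most $N_0\lambda^{-M}$ cells, and each word belongs to at most $N_0$ of the sets $W_I$.

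Call $I$ \emph{poor} if $\#W_I<\lambda^{-dM}$. By \eqref{eq:most}, the number of poor cells is $o(\lambda^{-M})$. Let $A:=(8N_0)^{1/\varepsilon}$. Put $A_I:=A$ for poor cells and $A_I:=1$ for the others, and define
\[
p_w:=p_*+\frac{\lambda^M}{2N_0}\sum_{I:\,w\in W_I}\frac{A_I}{\#W_I}.
\]
The second terms add up to at most $1/2+o(1)$. For large $M$ we can therefore choose $p_*\in[0,4^{-M}]$ so that $\sum_wp_w=1$. By Lemma~\ref{lem:return}(ii),
\[
p_w\leq4^{-M}+A\lambda^M2^{-\lfloor M/M_0\rfloor}\leq\lambda^M
\]
when $M$ is large. Fix such an $M$. Theorem~\ref{thm:Sh}, with $\alpha$ close to $1$, gives a constant $C$ such that the corresponding measure $\nu$ satisfies
\begin{equation}\label{eq:ball}
\nu\bigl([t-L\lambda^{kM},t+L\lambda^{kM}]\bigr)\leq C2^k\lambda^{kM}
\qquad(t\in\R,\ k\geq1).
\end{equation}

\emph{Step 3: a random path.} Start from any $t\in G$. When the current point lies in $I$, choose $w$ uniformly from $W_I$ and apply it. Let $b$ be the number of the first $k$ choices made in poor cells. A path $w_1\cdots w_k$ of probability $P$ satisfies
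\[
p_{w_1}\cdots p_{w_k}\geq\Bigl(\frac{\lambda^M}{2N_0}\Bigr)^kA^bP,
\qquad t\in\pi_\theta Q_{w_1\cdots w_k}.
\]
Summing over paths and using \eqref{eq:ball}, we find that the expectation of $A^b$ is at most $C(4N_0)^k$. Hence $b\geq\varepsilon k$ with probability at most $C2^{-k}$.

Each path with $b<\varepsilon k$ has probability at most $\lambda^{(1-\varepsilon)dkM}$. Every path ends in $G$, and one more letter takes it into $G'$. Thus
\[
n_{kM+1}(t)\geq\tfrac12\lambda^{-(1-\varepsilon)dkM}
\]
for all large $k$, uniformly in $t\in G$. Let $\varepsilon\to0$.
\end{proof}

\subsection{From lines to the circle}

The next lemma is a quantitative form of the strict returns in \cite[Section~2]{JLX}. The principle goes back to the recurrent compact sets of Moreira and Yoccoz \cite{MY}.

\begin{lem}\label{lem:curve}
Let $z\in C_\lambda$ be a point that is not a corner. Let $\Phi$ be $C^1$ near $z$, with $\Phi(z)=0$ and $\nabla\Phi(z)=(\theta,1)$, where $\theta\in\Theta_\lambda$. If $n_M\geq N\geq2$ on $G$, then the zeros of $\Phi$ in $C_\lambda$ have dimension at least $\log N/(M\log(1/\lambda))$ in every neighborhood of $z$.
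\end{lem}

\begin{proof}
Put $\tau(u):=-\lambda^{-|u|}\Phi(a_u)$. If $Q_u$ lies in a small enough neighborhood of $z$, the mean value theorem gives
\[
|\tau(uw)-\tau(u)_w|<\delta\qquad(w\in\cA^M).
\]
So if $\tau(u)\in G$, then $\tau(uw)\in G$ for at least $N$ words $w\in\cA^M$.

Let $\omega$ be the code of $z$. Then
\[
\tau(\omega|_k)=\pi_\theta\Pi_\lambda(\omega_{k+1}\omega_{k+2}\cdots)+o(1).
\]
For infinitely many $k$, the letters $\omega_{k+1},\omega_{k+2}$ are neither both $(0,0)$ nor both $(1,1)$. For these $k$ the main term is at distance at least $\lambda(1-\lambda)$ from $0$ and $L$. Hence $\tau(\omega|_k)\in G$ for arbitrarily large $k$.

Starting from such a prefix, we obtain a tree of squares with $N$ branches every $M$ levels. Its limit points are zeros of $\Phi$ in $C_\lambda$, because $\tau$ stays bounded. The squares are separated, so the mass distribution principle gives the stated bound.
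\end{proof}

It remains to find a starting point. We use an open version of the filling argument in \cite[Lemma~3.1]{LSW}.

\begin{lem}\label{lem:start}
If $0.355\leq\lambda<1/2$ and $n$ is large, then $\Phi_n$ has a zero in $C_\lambda$ that is not a corner and has slope in $\Theta_\lambda$.
\end{lem}

\begin{proof}
Take binary words $u,u'$ from the table below. Let $[\alpha,\beta]$ and $[\alpha',\beta']$ be the corresponding construction intervals of $K_\lambda$. Thus $\alpha=(1-\lambda)\sum u_j\lambda^{j-1}$ and $\beta=\alpha+\lambda^{|u|}$. The last three columns give lower bounds valid throughout each range.
\[
\begin{array}{cccccc}
\toprule
\lambda&u&u'&\lambda-c_\lambda\beta&2\lambda\beta'-\alpha^2&\beta^2-2\lambda\alpha'\\
\midrule
{[0.355,0.357]}&10010&10000&0.002&0.007&0.0006\\
{[0.357,0.3675]}&100&100&0.002&0.07&0.0004\\
{[0.3675,0.374]}&1010&1010&0.001&0.02&0.003\\
{[0.374,0.5]}&10&10&0.001&0.18&0.06\\
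\bottomrule
\end{array}
\]
By \eqref{eq:mono}, the four endpoints are nonincreasing in $\lambda$, while $\lambda\alpha'$ and $\lambda\beta'$ are nondecreasing. So the first two quantities are nondecreasing and the third is nonincreasing. Each entry is therefore checked by one substitution, at the left or right end of its range.

The square $Q:=[\alpha,\beta]\times[1-\beta',1-\alpha']$ is a construction square of $C_\lambda$. For large $n$, the table and \eqref{eq:grad} show that the slope of $\Phi_n$ lies in $\Theta_\lambda$ throughout $Q$. They also show that $\Phi_n$ is negative at the lower left vertex of $Q$ and positive at the upper right vertex.

Suppose that a construction square inside $Q$ has this sign property. Order its children as $(0,0),(0,1),(1,0),(1,1)$. The upper right vertex of one child minus the lower left vertex of the next is a positive multiple of $(\lambda,2\lambda-1)$ or of $(2\lambda-1,1)$. Both vectors have positive image under $\pi_\theta$ for every $\theta\in\Theta_\lambda$. Hence $\Phi_n$ is larger at the first of these two vertices than at the second. The last child with a negative lower left vertex therefore has a positive upper right vertex.

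Iterating gives nested squares with the sign property, which shrink to a zero of $\Phi_n$ in $C_\lambda$. A corner would eventually be the lower left or upper right vertex of these squares, where $\Phi_n\neq0$. So the zero is not a corner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $n$ and a zero $z_0$ from Lemma~\ref{lem:start}. Apply Lemmas~\ref{lem:return}(ii) and~\ref{lem:curve} to a constant multiple of $\Phi_n$. They show that the zeros of $\Phi_n$ in $C_\lambda$ have positive dimension in every neighborhood of $z_0$.

By \eqref{eq:grad}, the slope is locally bi-Lipschitz along the zero set. Hence one of these zeros, say $z_1$, is not a corner and has slope in $\Theta_\lambda\setminus\mathcal E_\lambda$. Proposition~\ref{prop:rate} and Lemma~\ref{lem:curve}, applied at $z_1$, give $\dimH E_\lambda\geq D(\lambda)$. Proposition~\ref{prop:upper} gives the reverse inequality.
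\end{proof}

\section{The dimension formula for almost every ratio}\label{sec:ae}

In this section we prove Theorem~\ref{thm:main}(ii) and (iii). Since $E_\lambda$ is trivial for $\lambda\leq2-\sqrt3$, part (i) allows us to work in the interior of
\[
\Lambda:=[0.26,0.36].
\]
The integer $n\geq0$ is fixed. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $n$.

\subsection{The ratio as a function of the code}

For $\lambda\in\Lambda$ and $\omega\in\Omega$ with $\omega_1=(1,0)$, put
\[
F(\lambda,\omega):=\Phi_n(\lambda;\Pi_\lambda\omega).
\]
Its first two derivatives in $\lambda$ are bounded. Write $\Pi_\lambda\omega=(\xi,\zeta)$ and $v=1-\zeta\in[1-\lambda,1]$, and let primes denote derivatives in $\lambda$. By \eqref{eq:mono},
\begin{equation}\label{eq:trans}
\begin{aligned}
\partial_\lambda F&=2\xi\xi'+2\lambda y\zeta'-2v+(2n+2)\lambda^{2n+1}v^2\\
&\leq2\lambda-2(1-\lambda)^2<-0.09.
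\end{aligned}
\end{equation}

Let $X=X_n$ be the set of these $\omega$ for which $F(\cdot,\omega)$ has a zero in the interior of $\Lambda$. The zero is unique, and we denote it by $\varphi(\omega)$. Let $\vartheta(\omega)\in[1,7]$ be the slope of $\Phi_n$ at $\Pi_{\varphi(\omega)}\omega$. The set $X$ is open, and $\varphi,\vartheta$ are continuous. The fiber $\varphi^{-1}(\lambda)$ codes a part of $E_\lambda$ through \eqref{eq:chart}.

\begin{lem}\label{lem:normal}
If $\lambda$ is interior to $\Lambda$ and $E_\lambda$ is nontrivial, then $\lambda\in\varphi(X_n)$ for some $n\geq0$.
\end{lem}

\begin{proof}
By symmetry there is $(x,y)\in E_\lambda$ with $0<x\leq y<1$. Write $x=\lambda^n\xi$ and $1-y=\lambda^kv$, where $\xi,v\in K_\lambda\cap[1-\lambda,1]$. Then
\[
\lambda^{k-2n}=\frac{\xi^2}{v(1+y)}\in[0.2,0.92],
\]
which forces $k=2n+1$. The code of $(\xi,1-v)$ belongs to $X_n$ and has image $\lambda$.
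\end{proof}

For a word $w$ with $[w]\subset X$, put
\[
\lambda_w:=\varphi(\bar w),\qquad\theta_w:=\vartheta(\bar w),\qquad r_w:=\lambda_w^{|w|}.
\]
Let $m_w$ be the law of $\varphi$ under $\PP$ conditioned on $[w]$.

\begin{lem}\label{lem:local}
Let $[w]\subset X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\omega\in[w]$, one has $|\varphi(\omega)-\lambda_w|\lesssim r_w$ and $\varphi(\omega)^{|w|}\asymp r_w$.
\item There is $b_w\asymp1$ such that, for all $\omega\in\Omega$,
\[
\varphi(w\omega)=\lambda_w+b_wr_w\,\pi_{\theta_w}\Pi_{\lambda_w}\omega+O(|w|r_w^2).
\]
\item For every interval $J$, one has $m_w(J)\lesssim(|J|/r_w)^{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y_w$ be the value of $y$ at $\Pi_{\lambda_w}\bar w$. By \eqref{eq:grad},
\begin{align*}
F(\lambda_w,w\omega)&=2\lambda_wy_wr_w\,\pi_{\theta_w}\Pi_{\lambda_w}\omega+O(r_w^2),\\
\partial_\lambda F(\lambda_w,w\omega)&=\partial_\lambda F(\lambda_w,\bar w)+O(|w|r_w).
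\end{align*}
The first line and \eqref{eq:trans} give the first estimate in (i). The second estimate follows because $|w|r_w\lesssim1$. Taylor's formula in $\lambda$ now gives (ii), with $b_w=-2\lambda_wy_w/\partial_\lambda F(\lambda_w,\bar w)$.

For (iii), we may assume that $J$ contains some $\lambda\in\varphi([w])$ and that $|J|\leq\lambda^{|w|}$. Choose $j\geq|w|$ with $\lambda^j\asymp|J|$. If $\varphi(\omega)\in J$, then $|F(\lambda,\omega)|\lesssim\lambda^j$. Once all digits of the second coordinate are fixed, this confines the first coordinate of $\Pi_\lambda\omega$ to an interval of length $O(\lambda^j)$. Its first $j$ digits then have $O(1)$ possible values. Since $\lambda>1/4$,
\[
m_w(J)\lesssim2^{|w|-j}\leq\lambda^{(j-|w|)/2}\asymp(|J|/r_w)^{1/2}.\qedhere
\]
\end{proof}

\subsection{A locally uniform Fourier estimate}

We split $\nu_{\lambda,\theta}$ into a factor of full dimension and a sparse factor with Fourier decay, following Shmerkin \cite{Sh14}. Unlike in that setting, we need a bound at each single scale, uniformly over nearby parameters.

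Fix an integer $r$ with $1.04^r>4$. Then $4^{1-r}<\lambda^r$ on $\Lambda$. Write
\[
\nu_{\lambda,\theta}=\nu'_{\lambda,\theta}*\nu''_{\lambda,\theta},
\]
where $\nu''_{\lambda,\theta}$ comes from the letters in positions $1,r+1,2r+1,\dots$, and $\nu'_{\lambda,\theta}$ from the remaining letters. Keeping only the second coordinates of the letters, we get
\[
|\widehat{\nu''_{\lambda,\theta}}(s)|\leq\Psi_\lambda(s):=\prod_{j\geq0}|\cos(\pi(1-\lambda)\lambda^{rj}s)|
\]
for every $\theta$. The next lemma is the argument of Erd\H os \cite{Erdos} and Kahane \cite{Kahane}.

\begin{lem}\label{lem:EK}
There is $\gamma\in(0,1/10)$ such that, for every $\ell\geq1$, the set
\[
\cB_\ell:=\{\lambda\in\Lambda:\Psi_\lambda(s)>2^{-\gamma\ell}\text{ for some }s\in[2^\ell,2^{\ell+1}]\}
\]
is covered by $O(2^{\ell/10})$ intervals of length $2^{-\ell}$.
\end{lem}

\begin{proof}
We may assume that $\ell$ is large. Let $\lambda\in\cB_\ell$, with corresponding frequency $s$. Put $B:=\lambda^{-r}$ and write $(1-\lambda)s=\tau B^N$, where $1\leq\tau<B$ and $N\asymp\ell$. For $0\leq i\leq N$, write $\tau B^i=k_i+\epsilon_i$, where $k_i$ is an integer and $|\epsilon_i|\leq1/2$. Expanding $k_ik_{i+2}-k_{i+1}^2$ gives
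\[
|k_{i+2}-k_{i+1}^2/k_i|\leq C_1\max\{|\epsilon_i|,|\epsilon_{i+1}|,|\epsilon_{i+2}|\}
\]
for an absolute constant $C_1\ge2$. So $k_i,k_{i+1}$ leave at most $C_1+1$ choices for $k_{i+2}$. They leave only one if the three errors are less than $1/(2C_1)$.

Since $\prod_{i\leq N}|\cos\pi\epsilon_i|>2^{-\gamma\ell}$, only $O(\gamma\ell)$ errors are at least $1/(2C_1)$. Choose $N$, then $k_0,k_1$, then the positions of the large errors, and then the undetermined terms. For small $\gamma$ this yields $O(2^{\ell/10})$ sequences. Each of them determines $B=k_N/k_{N-1}+O(2^{-\ell})$, and hence determines $\lambda$ to within $O(2^{-\ell})$.
\end{proof}

\begin{lem}\label{lem:fourier}
Let $(\lambda_0,\theta_0)$ be separated, with $\lambda_0$ interior to $\Lambda$. There are a neighborhood $V$ of $(\lambda_0,\theta_0)$ and a constant $C$ such that
\[
\int_{2^\ell\leq|s|\leq2^{\ell+1}}|\widehat{\nu_{\lambda,\theta}}(s)|^2\,ds\leq C2^{-\gamma\ell}
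\]
whenever $(\lambda,\theta)\in V$ and $\lambda\notin\cB_\ell$.
\end{lem}

\begin{proof}
For a multiple $M$ of $r$, let $(p_w)_{w\in\cA^M}$ be the weights defining $\nu'_{\lambda,\theta}$. They do not depend on the parameters, and $p_w\leq\lambda^M$. Put
\[
S(\lambda,\theta):=\sup_{t}\sum\{p_w:|t-\pi_\theta a_w|\leq(2+\theta)\lambda^M\}.
\]
For fixed $M$ and $(\lambda,\theta)$ close to $(\lambda_0,\theta_0)$, this is at most the largest $\nu'_{\lambda_0,\theta_0}$-mass of an interval of length $10(1+\theta_0)\lambda_0^M$. By Theorem~\ref{thm:Sh}, we can therefore fix $M$ and $V$ so that $S(\lambda,\theta)\leq\lambda^{(1-\gamma)M}$ on $V$.

By self-similarity, an interval of length $\lambda^{jM}$ has $\nu'_{\lambda,\theta}$-mass at most $S(\lambda,\theta)^j$. Hence $\nu'_{\lambda,\theta}(J)\leq C|J|^{1-\gamma}$, uniformly on $V$. Convolve $\nu'_{\lambda,\theta}$ with the normalized indicator of an interval of length $1/(4R)$. Plancherel's theorem gives
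\[
\int_{|s|\leq R}|\widehat{\nu'_{\lambda,\theta}}(s)|^2\,ds\leq CR^\gamma\qquad(R\geq1).
\]
Finally, $|\widehat{\nu''_{\lambda,\theta}}|^2\leq2^{-2\gamma\ell}$ on the range of integration in the lemma.
\end{proof}

\subsection{Removing the exceptional codes}

Call $\omega\in X$ \emph{regular} if $(\varphi(\omega),\vartheta(\omega))$ is separated and
\begin{equation}\label{eq:far}
\dist(\varphi(\omega),\cB_\ell)>2^{-\ell}\qquad\text{for all large }\ell.
\end{equation}
The slope is tied to the code, so Lemma~\ref{lem:slopes} does not show that regular codes exist. A separate argument is needed.

\begin{lem}\label{lem:regular}
The irregular codes form a $\PP$-null set whose image under $\varphi$ is Lebesgue null.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:EK} and~\ref{lem:local}(iii), the closed $2^{-\ell}$-neighborhood of $\cB_\ell$ has Lebesgue measure $O(2^{-9\ell/10})$ and $m_w$-measure $O(r_w^{-1/2}2^{-2\ell/5})$. Since $X$ is a countable union of cylinders, the Borel--Cantelli lemma handles \eqref{eq:far}.

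Let $Y_q$ be the set of $\omega\in X$ for which \eqref{eq:sep} fails at $(\varphi(\omega),\vartheta(\omega))$ with $c=4^{-11}$. A code that is not separated lies in $Y_q$ for all large $q$. Put $N:=10q$. We claim that, for large $q$,
\begin{equation}\label{eq:cover}
Y_q\text{ is covered by }O(9^q2^N)\text{ cylinders of length }N.
\end{equation}
Each such cylinder has measure $4^{-N}$. By \eqref{eq:trans}, its intersection with $X$ has an image of diameter $O(0.36^N)$. As $9\cdot0.72^{10}<1$, the claim implies both assertions of the lemma.

Let $\omega\in Y_q$, $\lambda=\varphi(\omega)$ and $\theta=\vartheta(\omega)$. After dividing by $1-\lambda$ and by a power of $\lambda$, the failure of \eqref{eq:sep} reads
\[
|\theta P_1(\lambda)+P_2(\lambda)|\lesssim\lambda^N.
\]
Here $P_1,P_2$ have degree less than $q$ and coefficients in $\{0,\pm1\}$, and one of them has a nonzero constant term. There are at most $9^q$ such pairs; fix one.

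On $\Lambda$, a nonzero polynomial of this kind is comparable in modulus to its lowest monomial. Since $1\leq\theta\leq7$ and $q$ is large, it follows that $|P_1|\gtrsim1$ at $\lambda$, and hence on all of $\Lambda$. Thus $R:=-P_2/P_1$ has $C^2$ norm $O(1)$ on $\Lambda$, and $\theta=R(\lambda)+O(\lambda^N)$.

For $\mu\in\Lambda$, let $Z(\mu)$ be the zero of $\Phi_n(\mu;\cdot)$ with $y>0$ and $x/y=\mu^{n+1}R(\mu)$. The curve $Z$ has $C^2$ norm $O(1)$, and \eqref{eq:grad} gives
\begin{equation}\label{eq:nearZ}
|\Pi_\lambda\omega-Z(\lambda)|\lesssim\lambda^N.
\end{equation}
Differentiate the identity $\Phi_n(\mu;Z(\mu))=0$ at $\mu=\lambda$ and subtract the result from \eqref{eq:trans}. This gives
\[
|\partial_\lambda\Pi_\lambda\omega-Z'(\lambda)|\gtrsim1.
\]
Let $h(\mu)$ be a coordinate of $\Pi_\mu(\overline{\omega|_N})-Z(\mu)$ whose derivative at $\lambda$ has the larger modulus. Then
\[
|h(\lambda)|\lesssim\lambda^N,\qquad|h'(\lambda)|\gtrsim1,\qquad\|h''\|_\infty\lesssim1.
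\]
The function $h$ involves the digits of only one coordinate, so there are at most $2^{N+1}$ possibilities for it.

Divide $\Lambda$ into $O(1)$ intervals, so short that $|h'|\gtrsim1$ throughout the one containing $\lambda$. Suppose that two codes $\omega,\tilde\omega$ give the same $h$ and the same interval, and have parameters $\lambda\leq\tilde\lambda$. Then $\tilde\lambda-\lambda\lesssim\tilde\lambda^N$, and consequently $\tilde\lambda^N\asymp\lambda^N$. By \eqref{eq:nearZ}, $|\Pi_\lambda\tilde\omega-\Pi_\lambda\omega|\lesssim\lambda^N$. So these data determine $\omega|_N$ up to $O(1)$ choices, which proves \eqref{eq:cover}.
\end{proof}

\subsection{Densities on the parameter line}

The following estimate is the main step. It is essential that its constant does not depend on the level $k$.

\begin{prop}\label{prop:density}
Let $p:=1+\gamma/64$, and let $\omega$ be regular. There is $H<\infty$ such that, for all large $k$ and $u=\omega|_k$, the measure $m_u$ has a density $g_u$ with
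\begin{equation}\label{eq:Lp}
\int g_u^p\leq Hr_u^{1-p}.
\end{equation}
\end{prop}

\begin{proof}
In this proof the implied constants may depend on $\omega$, but not on $k$. Put $\lambda_0=\varphi(\omega)$, and take $V$ from Lemma~\ref{lem:fourier} at $(\lambda_0,\vartheta(\omega))$. Let $k$ be so large that $[u]\subset X$ and $(\varphi,\vartheta)$ maps $[u]$ into $V$. Write $\rho:=r_u$.

Choose a Schwartz function $\psi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi_h(x):=h^{-1}\psi(x/h)$ and $\chi:=\psi_{1/2}-\psi$, and define $\chi_h$ in the same way. Then, as distributions,
\[
m_u=m_u*\psi_\rho+\sum_{i\geq0}m_u*\chi_{2^{-i}\rho}.
\]
We shall prove that, for $h=2^{-i}\rho$,
\begin{equation}\label{eq:L1}
\|m_u*\chi_h\|_1\lesssim2^{-\gamma i/32}.
\end{equation}
Since $\|m_u*\chi_h\|_\infty\lesssim1/h$, this gives $\|m_u*\chi_h\|_p^p\lesssim2^{-\gamma i/64}\rho^{1-p}$. Also $\|m_u*\psi_\rho\|_p^p\lesssim\rho^{1-p}$. Summing in $L^p$ then proves the proposition.

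The bound \eqref{eq:L1} is trivial for bounded $i$, so let $i$ be large. Define
\[
\ell:=\begin{cases}
\lfloor i/16\rfloor,&\text{if }\rho<2^{-i/8},\\
\lfloor i/4\rfloor,&\text{if }\rho\geq2^{-i/8}.
\end{cases}
\]
Partition $[u]$ into the cylinders $[w]$, where $w$ runs over the shortest extensions of $u$ with $r_w\leq2^\ell h$. By Lemma~\ref{lem:local}(i), adding one letter changes $r_w$ by a bounded factor. Hence $r_w\asymp2^\ell h$ and $|w|\lesssim k+i$. The measure $m_u$ is a convex combination of the measures $m_w$.

By Lemma~\ref{lem:local}(ii), with $h_w:=h/(b_wr_w)\asymp2^{-\ell}$,
\[
\|m_w*\chi_h\|_1\leq\|\nu_{\lambda_w,\theta_w}*\chi_{h_w}\|_1+O(|w|r_w^2/h).
\]
The error term is
\[
O\bigl((k+i)\rho\,2^{2\ell-i}\bigr)=O(i2^{-i/2}).
\]

The Fourier transform of $\chi_{h_w}$ is supported in dyadic ranges $2^{\ell'}\leq|s|\leq2^{\ell'+1}$ with $\ell'=\ell+O(1)$. Call $w$ \emph{bad} if $\lambda_w\in\cB_{\ell'}$ for one of these $\ell'$. The measures $\nu_{\lambda_w,\theta_w}$ are supported in $[0,8]$, and $\chi$ decays rapidly. If $w$ is not bad, the Cauchy--Schwarz inequality and Lemma~\ref{lem:fourier} therefore give
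\[
\|\nu_{\lambda_w,\theta_w}*\chi_{h_w}\|_1
\lesssim\|\nu_{\lambda_w,\theta_w}*\chi_{h_w}\|_2+h_w\lesssim2^{-\gamma\ell/2}.
\]
For bad $w$ we use the trivial bound $\|\chi\|_1$. It remains to estimate the total weight of the bad words.

If $\rho<2^{-i/8}$, then $|\lambda_w-\lambda_0|\lesssim\rho\leq2^{-2\ell}$. Since $i$ is large, \eqref{eq:far} shows that there are no bad words.

If $\rho\geq2^{-i/8}$, then $\rho\gtrsim2^{-\ell/2}$ and $r_w\lesssim2^{-\ell}$. By Lemmas~\ref{lem:local}(i) and~\ref{lem:EK}, $\varphi$ maps all bad cylinders into $O(2^{\ell/10})$ intervals of length $2^{-\ell}$. By Lemma~\ref{lem:local}(iii), their total weight is
\[
O\bigl(2^{\ell/10}(2^{-\ell}/\rho)^{1/2}\bigr)=O(2^{-3\ell/20}).
\]
In both cases $\ell\geq i/16-1$, and \eqref{eq:L1} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $m$ be the image of $\PP|_X$ under $\varphi$. By Lemma~\ref{lem:regular} and Proposition~\ref{prop:density}, $\PP$-almost all of $X$ is covered by cylinders $[u]$ for which $m_u$ is absolutely continuous. Hence $m$ has a density $g$. Every $m_u$ with $[u]\subset X$ then has a density $g_u\leq4^{|u|}g$.

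\emph{Step 1: $\dimH E_\lambda\geq D(\lambda)$ for $m$-almost every $\lambda$.} Disintegrate $\PP|_X=\int\PP_\lambda\,dm(\lambda)$ over the fibers of $\varphi$. For $m$-almost every $\lambda$ and every $[u]\subset X$,
\[
\PP_\lambda([u])=4^{-|u|}g_u(\lambda)/g(\lambda).
\]
If $u$ has length $k$ and satisfies \eqref{eq:Lp}, then
\[
m_u\{g_u>k^{2/(p-1)}/r_u\}\leq Hk^{-2}.
\]
Apply the Borel--Cantelli lemma for each integer $H$, and use Proposition~\ref{prop:density}. For $\PP$-almost every $\omega\in X$, with $\lambda=\varphi(\omega)$, we obtain
\[
\PP_\lambda([\omega|_k])\lesssim\frac{k^{2/(p-1)}(4\lambda)^{-k}}{g(\lambda)}
=\frac{k^{2/(p-1)}\lambda^{D(\lambda)k}}{g(\lambda)}
\]
for all large $k$.

The squares of each level are separated. So for $m$-almost every $\lambda$, the image of $\PP_\lambda$ under $\Pi_\lambda$ has lower local dimension at least $D(\lambda)$ almost everywhere. This image is carried by the zeros of $\Phi_n$ in $C_\lambda$. The mass distribution principle proves the claim.

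\emph{Step 2: $g>0$ at Lebesgue almost every point of $\varphi(X)$.} By Lemma~\ref{lem:regular}, it suffices to consider $\lambda_0=\varphi(\omega)$ with $\omega$ regular. For $u=\omega|_k$ and $k$ large, $g_u$ is supported in an interval $J_k$ centered at $\lambda_0$, with $|J_k|\asymp r_u$. H\"older's inequality and \eqref{eq:Lp} give
\[
1=\int g_u\leq H^{1/p}\Bigl(\frac{|J_k\cap\{g>0\}|}{r_u}\Bigr)^{1-1/p}.
\]
So $\lambda_0$ is not a density point of $\{g=0\}$. The Lebesgue density theorem proves the claim.

Steps 1 and 2 and Proposition~\ref{prop:upper} show that $\dimH E_\lambda=D(\lambda)$ for Lebesgue almost every $\lambda\in\varphi(X_n)$. Taking the union over $n$ and using Lemma~\ref{lem:normal} proves (ii).

For (iii), we may assume by part (i) that $\lambda_0$ is interior to $\Lambda$. By Lemma~\ref{lem:normal}, $\lambda_0\in\varphi(X_n)$ for some $n$. Since $X_n$ is open and $\varphi$ is continuous, every neighborhood of $\lambda_0$ has positive $m$-measure. The conclusion follows from Step 1, Proposition~\ref{prop:upper}, and the absolute continuity of $m$.
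\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) follows from Theorem~\ref{thm:main}(ii), because $E_\lambda$ is infinite for $\lambda>\lambda_\infty$. Part (ii) follows from Theorem~\ref{thm:main}(i) and
\[
1-D(\lambda)=\frac{2(1-2\lambda)}{\log2}+O((1-2\lambda)^2).
\]
For (iii), apply Theorem~\ref{thm:main}(iii) along the nontrivial parameters of \cite{JKLW} that decrease to $2-\sqrt3$. This identifies the infimum, since $E_\lambda$ is trivial for $\lambda\leq2-\sqrt3$. The trivial intervals of \cite{JiangXie} accumulate at the same point from the right, which gives the alternation.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

For almost every ratio, Theorem~\ref{thm:main} reduces the dimension problem to deciding whether $E_\lambda$ has a third point. The following questions are not answered here.
\begin{enumerate}[label=\textup{(\arabic*)}]
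\item Does $\dimH E_\lambda=D(\lambda)$ hold for every $\lambda>\lambda_\infty$? Our result leaves a null set of possible exceptions in $(\lambda_\infty,0.355)$. The interval $\Theta_\lambda$ is empty for $\lambda\leq2\cos(4\pi/9)$, so a different source of branching is needed there.
\item Can $\dimH E_\lambda$ lie strictly between $0$ and $D(\lambda)$? By Theorem~\ref{thm:main}, any such parameters form a null subset of $(2-\sqrt3,0.355)$.
\item What is the supremum of the parameters for which $E_\lambda$ is trivial? It lies in $(2-\sqrt3,\lambda_\infty]$, and the dimension formula holds almost everywhere above it.
\item When $\dimH E_\lambda=D(\lambda)$, is the $D(\lambda)$-dimensional Hausdorff measure of $E_\lambda$ positive?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Erdos} P. Erd\H os, \emph{On the smoothness properties of a family of Bernoulli convolutions}, Amer. J. Math. \textbf{62} (1940), 180--186.

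\bibitem{Hochman} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014), 773--822.

\bibitem{JKLW} K. Jiang, D. Kong, W. Li and Z. Wang, \emph{On the intersection of Cantor set with the unit circle and some sequences}, J. London Math. Soc. \textbf{113} (2026), e70408.

\bibitem{JLX} K. Jiang, N. Z. Li and L. Xi, \emph{Solutions of $x^\alpha+y^\alpha=1$ in $\lambda$-Cantor sets}, arXiv:2610.29793.

\bibitem{JiangXi} K. Jiang and L. Xi, \emph{Slices of Cantor dusts and projections in algebraic directions}, arXiv:2612.30267.

\bibitem{JiangXie} K. Jiang and Z. Xie, manuscript, 2026; results quoted from \cite[Section~1]{LSW}.

\bibitem{JR} T. Jordan and A. Rapaport, \emph{Dimension of ergodic measures projected onto self-similar sets with overlaps}, Proc. London Math. Soc. (3) \textbf{122} (2021), 191--206.

\bibitem{Kahane} J.-P. Kahane, \emph{Sur la distribution de certaines s\'eries al\'eatoires}, Bull. Soc. Math. France M\'em. \textbf{25} (1971), 119--122.

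\bibitem{LSW} J. Li, Z. Shen and Y. Wu, \emph{Intersections and Minkowski sums of four-corner Cantor dusts with the unit circle}, arXiv:2609.08568.

\bibitem{Marstrand} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.

\bibitem{MS} R. D. Mauldin and K. Simon, \emph{The equivalence of some Bernoulli convolutions to Lebesgue measure}, Proc. Amer. Math. Soc. \textbf{126} (1998), 2733--2736.

\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. (2) \textbf{154} (2001), 45--96.

\bibitem{Sh14} P. Shmerkin, \emph{On the exceptional set for absolute continuity of Bernoulli convolutions}, Geom. Funct. Anal. \textbf{24} (2014), 946--958.

\bibitem{Sh19} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) \textbf{189} (2019), 319--391.

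\bibitem{SS} P. Shmerkin and B. Solomyak, \emph{Absolute continuity of self-similar measures, their projections and convolutions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5125--5151.

\bibitem{Yu} H. Yu, \emph{Missing digits points near manifolds}, preprint, 2023.

\end{thebibliography}

\end{document}
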